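\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}}
\newcommand{\GUESS}{\textnormal{\textsc{Guess}}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\conf}{\mathsf{conf}}

\title{Second Guesses: Optimal Bounds for Generalized $k$-Server\\
in Uniform Metrics of All Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized $k$-server problem, server $i$ moves in a metric space
$M_i$, a request names one point in each space, and some server has to be
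brought to the point named for it. For uniform spaces, Hwang recently showed
that the worst-case randomized competitive ratio lies between
$\frac{1}{20}k\ln k$ and $(1+o(1))\,k\ln k$. This improved the bounds
$\Omega(k)$ and $O(k^2\log k)$ of Bienkowski, Je\.z and Schmidt.

We determine the order of the ratio for \emph{every} choice of uniform spaces.
If $M_i$ has $n_i\ge2$ points, the ratio is $\Theta(\sum_i\log\min\{n_i,k\})$.
In particular, we give an $O(k)$-competitive algorithm for spaces of bounded
size, where the best known bound was $O(k\log k)$.

We also determine the leading constant in the worst case. Once the spaces have
superpolynomially many points, no algorithm is better than
$(1-o(1))\,k\ln k$-competitive.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch and Sleator~\cite{MMS}, requests
appear one by one at points of a metric space, and each of them has to be
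visited by one of $k$ servers before the next one is revealed. An online
algorithm is judged by its \emph{competitive ratio}, which compares the distance
covered by its servers with the distance that suffices when all requests are
known in advance.

Koutsoupias and Taylor~\cite{KT} proposed a version in which the servers are not
interchangeable. In their \emph{generalized $k$-server problem}, server $i$ has
a private space $M_i$, and a request $(r_1,\dots,r_k)$ is served as soon as, for
some $i$, server $i$ stands at $r_i\in M_i$. For arbitrary spaces, a ratio
depending only on $k$ is, to our knowledge, known only for $k\le2$~\cite{SS}.
We study randomized algorithms in the \emph{uniform} case, where $M_i$ consists
of $n_i\ge2$ points (possibly infinitely many) at pairwise distance~$1$.

\subsection{Previous Work}

\begin{description}
\item[Upper bounds.] Bansal et al.~\cite{BEKN} gave a deterministic
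$O(k2^k)$-competitive algorithm and a randomized $O(k^3\log k)$-competitive one.
Bienkowski, Je\.z and Schmidt~\cite{BJS} lowered the randomized ratio to
$O(k^2\log k)$ by means of their Hydra game. Recently, Hwang~\cite{Hwang}
obtained the ratio $(k+1)\ln(2k)$ for spaces of any size, and remarked that
tuning his algorithm gives $k\ln k+2\sqrt{k\ln k}+1$. We know of no better
bound for small spaces, not even for $n_i=2$. There, general algorithms for
metrical task systems~\cite{BCLL} give only $O(k^2)$.

\item[Lower bounds.] The randomized ratio is $\Omega(k)$ for all uniform spaces
with $n_i\ge2$~\cite{BJS}. Hwang~\cite{Hwang} proved a lower bound of
$\frac1{20}k\ln k$ for large $k$ and $n_i=k$. The universal $\Omega(\log N)$
bound for task systems with $N$ states~\cite{BCR} does not carry over, because a
request cannot forbid a single configuration unless all spaces have two points.
\end{description}

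Thus, two gaps remained: a factor of up to $\log k$ when some of the spaces are
small, and a factor of $20$ when all of them are large.

\subsection{Our Results and Paper Organization}

We close both gaps. Throughout, $k\ge2$, $\log$ is the binary logarithm, and
\[
  \Lambda=\sum_{i=1}^k\log\min\{n_i,k\}.
\]
We show that for all uniform spaces the randomized competitive ratio is
$\Theta(\Lambda)$, with absolute constants (Theorems~\ref{thm:upper}
and~\ref{thm:lower}). For $n$-point spaces this reads
$\Theta(k\log\min\{n,k\})$, so the lower bound of~\cite{BJS} is optimal for the
two-point spaces on which it was proved. We also show that the worst-case ratio
is $(1+o(1))\,k\ln k$ (Corollary~\ref{cor:sharp}).

Our algorithm weighs configurations as Hwang's does. Each time his algorithm
fails a request, it samples a completely new configuration with some
probability, which may move all $k$ servers. In Section~\ref{sec:chains}, we
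turn the weights into a different distribution. It is generated by a chain of
$O(\log\log k)$ increasingly accurate guesses of the configuration, of which
usually only the last few need revising. In Section~\ref{sec:alg}, we show that
following this distribution is $O(\Lambda)$-competitive. The construction is
related to the multiscale entropies used for task systems on
trees~\cite{BCLL,CL} and on paths in a directed acyclic graph~\cite{EL}. Unlike
there, a single edge of our tree may be long. We show that the edges are short
on average, \emph{whatever configuration the chain ends in}.

Section~\ref{sec:lower} contains the lower bounds. Both use codes of
permutations that the adversary can enforce by requests. To get
$\Omega(\Lambda)$, we add up the ratios of groups of servers with spaces of
similar size. To get the constant $1$, we let the adversary rewrite a small part
of its configuration at a time, while each wrong guess of the algorithm moves
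almost all servers.

\section{Chains of Guesses}
\label{sec:chains}

The elements of $X=\prod_iM_i$ are called \emph{configurations}, and $\dist$ is
the Hamming distance of $k$-tuples. In this section, we fix a nonzero, finitely
supported \emph{weight function} $W\colon X\to[0,\infty)$. We associate a random
configuration with $W$ and measure how it reacts to changes of the weights.

\subsection{Definition of the Distribution}

Let $L$ be the least positive integer with $2^L\ge\log k$, and let $j_i\le L$ be
the least positive integer with $2^{j_i}\ge\log\min\{n_i,k\}$. Then
\begin{equation}\label{eq:levels}
  \sum_i2^{j_i}\le2\Lambda,\qquad 2^L\le2\log k\le2\Lambda,\qquad
  n_i\le2^{2^{j_i}}<k\ \text{ whenever } j_i<L .
\end{equation}
A \emph{guess of level} $j\in\{0,\dots,L\}$ is a $k$-tuple $y$ with $y_i\in M_i$
if $j_i\le j$, and with a wildcard $y_i=\star$ otherwise. Let $Y_j$ be the set
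of these guesses. Thus, $Y_0$ has one element, $Y_L=X$, and $|Y_j|\le k^k$ for
$j<L$.

A guess may contradict the previous one, at a penalty that grows with the level.
Let $a_{i,j}=0$ for $j\le j_i$, and
\begin{equation}\label{eq:penalty}
  a_{i,j+1}=2\bigl(a_{i,j}+2^{j_i}+2(j-j_i)\bigr)\qquad\text{for } j_i\le j<L.
\end{equation}
We set $Z_L=W$ and define, for $j=L,\dots,1$, $y\in Y_{j-1}$ and $z\in Y_j$,
\[
  K_j(y,z)=\prod_{i:\,y_i\ne z_i}2^{-a_{i,j}},\qquad
  Z_{j-1}(y)=\Bigl(\sum_{z\in Y_j}K_j(y,z)\,Z_j(z)\Bigr)^{1/2}>0 .
\]
We write $Z$ for the only value of $Z_0$. The \emph{chain of guesses} is the
Markov chain $y^0,\dots,y^L$, with $y^j\in Y_j$, that goes from $y\in Y_{j-1}$
to $z\in Y_j$ with probability $K_j(y,z)Z_j(z)/Z_{j-1}(y)^2$. Its last element
satisfies
\[
  \Pr[y^L=x]=W(x)\,u(x),\qquad\text{where}\quad
  u(x)=\E\left[\frac{K_L(y^{L-1},x)}{Z_{L-1}(y^{L-1})^2}\right].
\]

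The sequences $v=(y^0,\dots,y^j)$ are the nodes of a tree $T$ rooted at $(y^0)$.
For $j\ge1$, the edge between $v$ and its parent has length
$\len(v)=\dist(y^{j-1},y^j)$, and the chain passes through $v$ with probability
\begin{equation}\label{eq:p}
  p(v)=\frac{Z_j(y^j)\prod_{h=1}^{j}K_h(y^{h-1},y^h)}
            {Z^2\prod_{h=1}^{j-1}Z_h(y^h)} .
\end{equation}
Sums over $v$ range over non-root nodes. The tree and its edge lengths do not
depend on $W$. By the triangle inequality, the tree distance between two leaves
is at least the distance between the configurations in which they end.

\subsection{Analysis}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\dist(x,x')=1$, then $u(x')\le k^8u(x)$.
\item[(b)] $Z\ge W(x)^{2^{-L}}$ for every configuration $x$.
\item[(c)] If $W$ is the indicator function of a configuration, then $Z\le k^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
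Unrolling \eqref{eq:penalty} gives
\[
  a_{i,L}\le2^{L-j_i}\sum_{t\ge0}2^{-t}(2^{j_i}+2t)
  =2^{L-j_i}(2\cdot2^{j_i}+4)\le4\cdot2^L\le8\log k .
\]
Hence $K_L(y,x')\le k^8K_L(y,x)$ for all $y$, which proves~(a). For~(b), consider
the guesses $y^j$ that agree with $x$ outside their wildcards. They satisfy
$K_j(y^{j-1},y^j)=1$, and so $Z_{j-1}(y^{j-1})\ge Z_j(y^j)^{1/2}$. In~(c), we
have $Z_{L-1}\le1$, and for $j<L$ the bound $Z_j\le k^k$ implies
$Z_{j-1}\le(|Y_j|\,k^k)^{1/2}\le k^k$.
\end{proof}

The next lemma is the heart of the upper bound. It holds for each final
configuration, however unlikely. This matters because the adversary decides
which configurations lose weight.

\begin{lemma}\label{lem:short}
If $W(x)>0$, then
$\sum_{j=1}^L2^j\,\E[\dist(y^{j-1},y^j)\mid y^L=x]\le10\Lambda$.
\end{lemma}

\begin{proof}
Fix a coordinate $i$ and a level $j$ with $j_i\le j<L$, and condition on all
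guesses other than $y^j$. By \eqref{eq:p} applied to a leaf, the probability of
$y^j=y$ is proportional to
\[
  K_j(y^{j-1},y)\cdot K_{j+1}(y,y^{j+1})\cdot Z_j(y)^{-1}.
\]
Take $y$ with $y_i\ne y^{j+1}_i$, and replace $y_i$ by $y^{j+1}_i$. The first
factor is multiplied by at least $2^{-a_{i,j}}$, and the second by exactly
$2^{a_{i,j+1}}$. Each term of the sum defining $Z_j(y)^2$ is multiplied by at
most $2^{a_{i,j+1}}$, so the third factor is multiplied by at least
$2^{-a_{i,j+1}/2}$. By \eqref{eq:penalty} and \eqref{eq:levels}, the probability
grows by a factor of at least
\[
  2^{a_{i,j+1}/2-a_{i,j}}=2^{2^{j_i}}4^{j-j_i}\ge n_i\,4^{j-j_i}.
\]
The replacement sends fewer than $n_i$ guesses to any single guess. Therefore,
\[
  \Pr[y^j_i\ne y^{j+1}_i\mid y^L=x]\le4^{-(j-j_i)}.
\]
The only other change of coordinate $i$ occurs at level $j_i$, where it ceases to
be a wildcard. Hence this coordinate contributes at most
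$2^{j_i}+\sum_{j\ge j_i}2^{j+1}4^{-(j-j_i)}=5\cdot2^{j_i}$ to the sum, and the
lemma follows from \eqref{eq:levels}.
\end{proof}

Let $\partial_x$ denote the partial derivative with respect to $W(x)$, and let
$t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$.

\begin{lemma}\label{lem:derivative}
If $W(x)>0$, then $\partial_x\ln Z=2^{-L}u(x)$,
\[
  \sum_v\len(v)\,(\partial_xp(v))^+\le10\Lambda\,2^{-L}u(x),
  \qquad\text{and}\qquad
  \sum_v\len(v)\,(\partial_xp(v))^-\le2k\,u(x).
\]
\end{lemma}

\begin{proof}
Configurations of weight zero can be ignored. By the definition of $Z_{j-1}$,
the derivative $\partial_x\ln Z_{j-1}(y)$ is half the average of
$\partial_x\ln Z_j(z)$ over one step of the chain from $y$. Downward induction
gives
\[
  \partial_x\ln Z_j(y)=2^{j-L}\,\Pr[y^L=x\mid y^j=y]\,/\,W(x)\ \ge\ 0 .
\]
For $j=0$, this is the first claim. It also shows that the denominator in
\eqref{eq:p} is nondecreasing in $W(x)$. So, for a node $v$ of depth $j$,
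\begin{equation}\label{eq:gain}
  \partial_xp(v)\le2^{j-L}\,\frac{p(v)\Pr[y^L=x\mid v]}{W(x)}
  =2^{j-L}\,u(x)\Pr[v\mid y^L=x].
\end{equation}
Together with Lemma~\ref{lem:short}, this proves the second claim.

The values $p(v)$ at depth $j$ sum to $1$. Hence the negative parts of their
derivatives have the same sum as the positive parts, which is at most
$2^{j-L}u(x)$ by \eqref{eq:gain}. As $\len(v)\le k$, summing over $j$ proves the
third claim.
\end{proof}

\section{Optimal Algorithm for Generalized $k$-Server Problem}
\label{sec:alg}

\subsection{Preliminaries}

The spaces and the initial configuration are known in advance. A configuration
$x$ is \emph{compatible} with a request $r\in X$ if $x_i=r_i$ for some $i$. An
algorithm answers each request by going to a compatible configuration and pays
the Hamming distance for the move. It is \emph{$\beta$-competitive} if
$\E[\ALG]\le\beta\cdot\OPT+\gamma$ on every finite request sequence, where $\OPT$
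is the least offline cost and $\gamma$ does not depend on the sequence. The
adversary is oblivious, that is, the sequence is fixed before the algorithm makes
its random choices. In our upper bound, $\gamma$ depends only on $k$. The lower
bounds allow it to depend on the spaces as well.

\subsection{Weights}

We use the weights of Hwang~\cite{Hwang}, with his parameter $1/(2k)$ replaced by
$\theta=k^{-11}$. Initially, $W$ is the indicator function of the initial
configuration. For a request $r$, let $F$ be the set of configurations of
positive weight that are incompatible with $r$. For $x\in F$, let $x^{(i)}$ be
$x$ with its $i$-th coordinate replaced by $r_i$. The new weight function is
\begin{equation}\label{eq:update}
  W'=W+\sum_{x\in F}W(x)\Bigl(\theta\sum_{i=1}^k\mathbf 1_{x^{(i)}}-\mathbf 1_x\Bigr).
\end{equation}
It is nonnegative, nonzero and finitely supported, and all configurations in its
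support are compatible with $r$.

\begin{observation}[\cite{Hwang}]\label{obs:opt}
After the last request, some configuration has weight at least $\theta^{\OPT}$.
\end{observation}

\begin{proof}
Follow an optimal solution lazily: when the current configuration is incompatible
with a request, move only one server, with which the optimal solution serves this
request. Each such move decreases the distance to the optimal solution by one, so
there are at most $\OPT$ moves. The weight of the current configuration does not
drop when we stay, and is multiplied by at least $\theta$ when we move.
\end{proof}

\subsection{From Chains of Guesses to Generalized $k$-Server}

The algorithm \GUESS{} keeps a random leaf of $T$, distributed as the chain of
guesses for the current weights, and places its servers at the configuration in
which the leaf ends. This is the initial configuration at the start, and it is
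compatible with the latest request afterwards.

When a request changes $p$ to $p'$, \GUESS{} changes its leaf according to an
optimal coupling of the two distributions in the tree metric. By the standard
formula for transportation cost in a tree, its expected cost is at most
$\sum_v\len(v)\,|p'(v)-p(v)|$. We pay for it with the potential
\[
  \Phi=32\Lambda\ln Z-\Psi,\qquad\text{where}\quad
  \Psi=\sum_v\len(v)\,p(v)\in[0,kL].
\]
As in~\cite{BCLL,CL}, the role of the depth term $\Psi$ is to let us count
movement in one direction only.

\begin{lemma}\label{lem:step}
The expected cost of \GUESS{} for a request is at most the decrease of $\Phi$.
\end{lemma}

\begin{proof}
Consider the weights $(1-\tau)W+\tau W'$ for $\tau\in[0,1]$, and regard $Z$, $p$
and $u$ as functions of $\tau$. A dot denotes the derivative in $\tau$, while $W$
still denotes the weights before the request. For $0<\tau<1$, all configurations
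$x\in F$ and $x^{(i)}$ have positive weight, so Lemma~\ref{lem:derivative}
applies to them. Let
\[
  \rho=\sum_{x\in F}W(x)\,u(x),\qquad
  \tilde\rho=\theta\sum_{x\in F}W(x)\sum_iu(x^{(i)}).
\]
Lemma~\ref{lem:basic}(a) gives $\tilde\rho\le\rho/k^2\le\rho/(2k)\le\rho/4$. By
\eqref{eq:update}, the chain rule and Lemma~\ref{lem:derivative},
\[
  -\dot Z/Z=2^{-L}(\rho-\tilde\rho)\ge\tfrac34\,2^{-L}\rho .
\]
In the same way, using also the subadditivity of $t\mapsto t^-$ and
$2^L\le2\Lambda$,
\[
  \sum_v\len(v)\,\dot p(v)^-
  \le10\Lambda\,2^{-L}\rho+2k\tilde\rho
  \le12\Lambda\,2^{-L}\rho\le-16\Lambda\,\dot Z/Z .
\]
Since $|t|=t+2t^-$, we get
$\sum_v\len(v)\,|\dot p(v)|\le\dot\Psi-32\Lambda\,\dot Z/Z=-\dot\Phi$.
Integrating over $\tau$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For all uniform spaces and all request sequences,
\[
  \E[\GUESS]\le250\,\Lambda\cdot\OPT+O(k^2\log^2k).
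\]
\end{theorem}

\begin{proof}
Initially, $\ln Z\le k\ln k$ by Lemma~\ref{lem:basic}(c). At the end,
Lemma~\ref{lem:basic}(b) and Observation~\ref{obs:opt} give
$-\ln Z\le2^{-L}\cdot11\ln k\cdot\OPT\le11\ln2\cdot\OPT$. By
Lemma~\ref{lem:step}, the total expected cost is at most
$32\Lambda\,(11\ln2\cdot\OPT+k\ln k)+kL$. Finally, $352\ln2<250$ and
$\Lambda\le k\log k$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We may replace each $M_i$ by a finite subset that contains the initial position
and at least one other point. Indeed, if all requests lie in these subsets, then
sending a server to its initial position whenever it would be outside the subset
keeps the requests served and does not increase the cost.

Below, $[m]=\{1,\dots,m\}$ and $H(m)=\sum_{j\le m}1/j$. For a set $I$ of servers,
$X_I=\prod_{i\in I}M_i$.

\subsection{Closed Sets}

A request \emph{separates} a configuration $x$ from a set $S$ if it is
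incompatible with $x$ and compatible with all elements of $S$. We call $S$
\emph{closed} if every $x\notin S$ can be separated from it. It is enough to
specify a separating request for some of the servers, as every other server $i$
can be given a point different from $x_i$. In particular, a closed subset of
$X_I$ remains closed when further, unconstrained servers are added.

In the \emph{chasing game}, the adversary presents nonempty closed sets one by
one, and a player has to move to a configuration in each of them. The following
reduction is a form of the \textsc{Confine} routine of~\cite{BJS}, which is also
used in~\cite{Hwang}.

\begin{lemma}\label{lem:confine}
A $\beta$-competitive algorithm for the generalized $k$-server problem yields a
$\beta$-competitive player for the chasing game.
\end{lemma}

\begin{proof}
Given a set $S$, the player lists one separating request for each $x\notin S$ and
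feeds this list to the algorithm $2k$ times. Call this routine successful if the
algorithm is in $S$ at some moment of it, its beginning included. In that case,
the player moves to the configuration of the algorithm at such a moment.
Otherwise, the player moves anywhere in $S$, and the algorithm has paid at least
$2k$ during the routine, because it moved in each repetition.

Regard the start of the game as a successful routine. A move of the player
between two successful routines costs no more than the algorithm paid between the
two chosen moments. Each unsuccessful routine pays for the two moves adjacent to
it. These charges use disjoint periods of time, so the player pays at most as
much as the algorithm. Finally, an offline solution to the game serves all the
generated requests at no extra cost.
\end{proof}

Our sequences of closed sets will be random, but independent of the player. By
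averaging, it suffices to compare the expected cost of any deterministic player
with the expected offline cost, on sequences long enough to make additive
constants negligible.

\subsection{Codes of Permutations}

A \emph{block} is a group of $m$ servers numbered by $[m]$, each moving in a copy
of $[m]$. A \emph{layer} consists of $D$ blocks and has $\ell=Dm$ servers. A
\emph{token} is a pair $z=(Q,a)$ of a block $Q$ and a point $a\in[m]$. An
\emph{arrangement} $\pi$ assigns to each token $z$ a \emph{position}
$\pi(z)\in[m]$, bijectively within each block. We identify $\pi$ with the
configuration in which, for each $z=(Q,a)$, server $\pi(z)$ of $Q$ stands at $a$.
The distance between two arrangements is then the number of tokens whose
positions differ.

A set of tokens is \emph{scattered} if its elements belong to distinct blocks. A
set of arrangements is \emph{local} if it is defined by a conjunction of
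conditions, each depending only on the positions of a scattered set of tokens.
Hwang~\cite{Hwang} used requests that enforce a permutation and forbid one of its
entries. With many blocks, one request can test an entry in each of them.

\begin{lemma}\label{lem:local}
Every local set $C$ is closed.
\end{lemma}

\begin{proof}
If $x$ is not an arrangement, then some block has no server at some point $a$,
and we request $a$ for all servers of this block. Otherwise, $x$ is an
arrangement $\pi$ that violates a condition depending on a scattered set $U$. For
each $z=(Q,a)\in U$, we request $a$ for all servers of $Q$ except $\pi(z)$. An
arrangement is compatible with this request exactly when it differs from $\pi$ on
$U$, and all elements of $C$ do.
\end{proof}

Random sparse parity checks, in the manner of Gallager~\cite{Gal}, now give large
local codes.

\begin{lemma}\label{lem:code}
Let $B\ge2$, $m\ge2^{16B}$ and $D\ge(32B)^2$. There is a local set $C$ with
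$\log|C|\ge(1-1/B)\,\ell\log m-2\ell$ whose elements are at pairwise distance at
least $\ell/(16B)$.
\end{lemma}

\begin{proof}
Encode positions by distinct vectors of $\mathbb F_2^{\lceil\log m\rceil}$. A
\emph{pattern} assigns a vector of this space to each token, and its
\emph{weight} is the number of its nonzero vectors. A \emph{check} picks one
uniformly random token from each block and applies a uniformly random linear form
to the concatenation of their vectors. We draw $N=\lceil(\ell\log m)/B\rceil$
checks, making all choices independently.

Fix a pattern of weight $s\ge1$, and let $\mu=\min\{s/m,1\}$. A check picks only
zero vectors with probability at most $e^{-s/m}$, so it vanishes on the pattern
with probability at most $(1+e^{-\mu})/2\le1-\mu/4\le2^{-\mu/4}$. Thus, all
checks vanish with probability at most $m^{-\min\{sD,\ell\}/(4B)}$. We apply the
union bound to the nonzero patterns of weight at most $\ell/(16B)$.
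\begin{itemize}
\item For $s\le m$, there are at most $(2m\ell)^s\le m^{(3+\log D)s}$ patterns of
weight $s$. As $D/(4B)\ge8\sqrt D\ge5+\log D$, these weights contribute at most
$\sum_{s\ge1}m^{-2s}\le1/3$.
\item There are at most $2^\ell(2m)^{\ell/(16B)}\le2^\ell m^{\ell/(8B)}$
remaining patterns. They contribute at most
$2^\ell m^{-\ell/(8B)}\le2^{-\ell}\le1/2$.
\end{itemize}
Hence we can fix checks such that each of these patterns has a nonzero check. Let
$C$ be a largest set of arrangements sharing the values of all checks. It is
local, and it has the required distance by linearity. Its size is at least
$(m!)^D2^{-N}\ge(m/e)^\ell2^{-N}$, which gives the stated bound.
\end{proof}

The adversary will \emph{reveal} an element of $C$ token by token. It keeps a set
$C'$ of candidates, initially $C$. For the next token $z$, it partitions $C'$
according to the position of $z$. For some $j$, the $j$-th largest part has at
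least $|C'|/(jH(m))$ elements, as otherwise the sizes would sum to less than
$|C'|$. Let $J_z$ be the set of positions corresponding to the $j$ largest parts.
The adversary gradually shrinks a set $J$ from $J_z$ to a single element, in a
way specified later, and then replaces $C'$ by
\[
  C'[z,J]=\{\pi\in C':\pi(z)\in J\}.
\]
All sets $C'[z,J]$ that occur on the way are nonempty and local. Once all tokens
have been processed, exactly one candidate is left. Therefore, whichever
positions were chosen,
\begin{equation}\label{eq:reveal}
  \prod_z|J_z|\ge|C|\,/\,H(m)^\ell .
\end{equation}

\subsection{Spaces of Arbitrary Sizes}

In this subsection, $O(1)$ stands for a quantity that does not depend on the
length of the game. A \emph{$(\Delta,h)$-source} on a set $I$ of servers is a
family of nonempty closed sets $A_w\subseteq X_I$, indexed by nonempty binary
strings, such that for every string $w$, including the empty one:
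\begin{itemize}
\item the set $A_{w0}\cup A_{w1}$ is closed, and $\dist(A_{w0},A_{w1})\ge\Delta$;
\item the sets indexed by the nonempty prefixes of $w$ can be visited in order at
cost at most $|w|/h+O(1)$.
\end{itemize}

\begin{lemma}\label{lem:source}
A layer with $m\ge2^{32}$ and $D\ge2^{12}$ has an
$(\ell/32,\,(\log m)/4)$-source.
\end{lemma}

\begin{proof}
Take $C$ from Lemma~\ref{lem:code} with $B=2$, and repeat the revealing procedure
forever. For a token $z$, start from a subset $J\subseteq J_z$ of size
$2^{\lfloor\log|J_z|\rfloor}$ and halve it until one element is left. Each
halving consumes one bit of $w$, which selects the half, and $A_w$ is the set
$C'[z,J]$ right after the last bit of $w$ is consumed. The sets $A_{w0}$ and
$A_{w1}$ are disjoint local subsets of $C$ with a local union, which gives the
first property.

By \eqref{eq:reveal} and $H(m)\le\log m$, one run of the procedure consumes at
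least $\ell\,(\frac12\log m-3-\log\log m)\ge\frac14\ell\log m$ bits. The sets of
one run are nested, so one move of cost at most $\ell$ visits all of them.
\end{proof}

For spaces of equal size, a single source would do. In general, different sizes
give different sources, and we have to add up their contributions. For this we
use chunks with an escape price, a device of Bubeck, Coester and
Rabani~\cite{BCR}, together with a random race between two copies of an instance,
as in~\cite{BKRS,BCR}.

A \emph{strategy} on $I$ generates an infinite random sequence of \emph{chunks},
each a finite sequence of nonempty closed subsets of $X_I$. It has \emph{price}
$\Pi$ and \emph{ratio} $R$ if the following holds for some $\alpha>0$.
\begin{description}
\item[Online property:] Conditioned on all random choices made for the earlier
chunks, any player pays at least $\alpha$ in expectation for the next chunk. This
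holds from any starting configuration, and even if the player may at any moment
\emph{escape}, that is, pay $\Pi$ and skip the rest of the chunk.
\item[Offline property:] The expected offline cost of the first $t$ chunks is at
most $t\alpha/R+O(1)$.
\end{description}
Clearly, $\alpha\le\Pi$. By Lemma~\ref{lem:confine}, a strategy of ratio $R$
shows that the competitive ratio of the generalized $k$-server problem is at
least $R$.

\begin{lemma}\label{lem:add}
A $(\Delta,h)$-source on $I$ yields a strategy of price $\Delta$ and ratio
$h\Delta/2$. If, in addition, a disjoint set $I'$ has a strategy of price
$\Pi\le\Delta/2$ and ratio $R$, then $I\cup I'$ has a strategy of price $\Delta$
and ratio at least $R+h\Delta/160$.
\end{lemma}

\begin{proof}
Both strategies keep a string $w$, initially empty. For the first claim, a chunk
consists of $A_{w0}\cup A_{w1}$ followed by $A_{wb}$, for a random bit $b$ that
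is then appended to $w$. With probability at least $1/2$, the player pays
$\Delta$ or more, so we can take $\alpha=\Delta/2$. This also proves the second
claim if $R\le h\Delta/4$. From now on, $R>h\Delta/4$, and $\alpha$ refers to the
given strategy on $I'$, which we call \emph{old}. Let
\[
  N=\Bigl\lfloor\frac{\Delta}{2\alpha}\Bigr\rfloor\ge1,\qquad
  \alpha'=\frac{N\alpha}2\in\Bigl[\frac\Delta8,\frac\Delta4\Bigr],\qquad
  \xi=\frac R{h\alpha'}\ge1,\qquad q=\lceil4\xi\rceil\le5\xi .
\]

The new strategy works in stages of $q^2$ chunks. At the start of a stage, it
makes two copies, numbered $0$ and $1$, of the current state of the old strategy.
The copies continue with independent random choices. A new chunk begins with the
set $(A_{w0}\cup A_{w1})\times X_{I'}$. Next, a random bit $b$ is drawn and copy
$b$ generates $N$ further old chunks. Each set $S$ in them is presented as
\[
  (A_{wb}\times S)\cup(A_{w\bar b}\times X_{I'}),\qquad\text{where }\bar b=1-b.
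\]
This set is closed. Indeed, take $(x,x')$ outside it. If
$x\notin A_{w0}\cup A_{w1}$, separate $x$ from this union. Otherwise,
$x\notin A_{w\bar b}$ and $x'\notin S$, and we combine a request on $I$
separating $x$ from $A_{w\bar b}$ with a request on $I'$ separating $x'$ from
$S$. At the end of the stage, let $b^*$ be a bit that was drawn at most $q^2/2$
times ($b^*=0$ in case of a tie). We keep copy $b^*$ and append $b^*$ to $w$.

\emph{Online property.} After the first set of a new chunk, the player has either
escaped and paid $\Delta\ge\alpha'$, or its servers $I$ are in $A_{w0}$ or
$A_{w1}$. In the latter case, they are in $A_{wb}$ with probability $1/2$.
Condition on this event. The servers $I'$ now chase the sets of the old chunks,
until the player escapes or moves to $A_{w\bar b}$. Either action costs at least
$\Delta\ge\Pi+N\alpha$. We count $\Pi$ of this amount as an escape from the
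current old chunk, and assign $\alpha$ to each of the remaining ones. In this
way, each of the $N$ old chunks receives at least $\alpha$ in expectation. Hence
the new chunk costs at least $N\alpha/2=\alpha'$ in expectation.

\emph{Offline property.} In each stage, keep the servers $I$ in $A_{wb^*}$, and
let the servers $I'$ chase only the sets of copy $b^*$. Conditioned on all the
bits $b$, the old chunks chased in this way form a prefix of fixed length of a
single run of the old strategy. A sum of $q^2$ random signs has second moment
$q^2$ and fourth moment at most $3q^4$, so by H\"older's inequality its expected
absolute value is at least $q/2$. Thus, $b^*$ is drawn at most $q^2/2-q/4$ times
in expectation. Apart from an overall $O(1)$, the expected offline cost per stage
is therefore at most
\[
  \Bigl(\frac{q^2}2-\frac q4\Bigr)\frac{N\alpha}R+\frac1h
  =\frac{q^2\alpha'}R\Bigl(1-\frac1{2q}+\frac\xi{q^2}\Bigr)
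  \le\frac{q^2\alpha'}R\Bigl(1-\frac1{20\xi}\Bigr).
\]
An unfinished last stage adds only $O(1)$. So the new ratio is at least
$R+R/(20\xi)=R+h\alpha'/20\ge R+h\Delta/160$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all uniform spaces with $n_i\ge2$, every randomized algorithm has competitive
ratio $\Omega(\Lambda)$.
\end{theorem}

\begin{proof}
The ratio is $\Omega(k)$ for all such spaces~\cite[Section~4]{BJS}, so we may
assume that $\Lambda\ge264k$. In particular, $\log k\ge264$. For $c\ge0$, let
class $c$ consist of the $k_c$ servers with $2^c\le\log\min\{n_i,k\}<2^{c+1}$.
Then $\sum_c2^ck_c\ge\Lambda/2$. We discard the classes with $c<7$ or
$k_c<\sqrt k$. They contribute at most $64k+2\sqrt k\log k\le66k$, so the
remaining sum is at least $\Lambda/4$.

For a remaining class $c$, let $m=2^{2^{c-2}}\ge2^{32}$. Its spaces have at least
$m$ points, and $m^2\le\sqrt k\le k_c$. Hence it contains a layer with
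$D=\lfloor k_c/m\rfloor\ge m$ blocks and $\ell\ge k_c/2$ servers. We apply
Lemma~\ref{lem:source} and round the distance down to a power of two. This gives
a $(\Delta_c,h_c)$-source with $\Delta_c\ge k_c/128$ and $h_c=2^{c-4}$. Thus,
$\sum_ch_c\Delta_c=\Omega(\Lambda)$.

Among the classes with the same $\Delta_c$, we keep only the one with the largest
$c$, which preserves at least half of this sum. The values $\Delta_c$ are now
distinct powers of two. Applying Lemma~\ref{lem:add} in increasing order of
$\Delta_c$ gives a strategy of ratio at least
$\sum_ch_c\Delta_c/160=\Omega(\Lambda)$.
\end{proof}

\subsection{The Leading Constant}

To approach $k\ln k$, each move of the adversary has to cause about $\ln k$ wrong
guesses, and each wrong guess has to cost about $k$. The code of
Lemma~\ref{lem:code} achieves the first goal when $B$ is large, but then its
distance is small. We therefore use $B$ layers, which the adversary reveals and
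rewrites in cyclic order. When a layer is written, its tokens receive
\emph{labels} that record a few positions in the other layers. By the time a
layer is revealed, all other layers depend on it, and changing it changes almost
all labels. This combines the distance amplification of Alon et al.~\cite{ABNNR}
with the idea behind tree codes~\cite{Sch}. The main difficulty is to keep the
resulting sets closed.

Let $k$ be sufficiently large, fix an integer $B$ with
$4\le B\le\sqrt{\ln k/\ln\ln k}$, and let
\[
  d=32B^3,\qquad D=2d^{2B},\qquad m=\lfloor k/(BD)\rfloor,\qquad
  \ell=Dm,\qquad\kappa=B\ell\le k .
\]
We have $\ln(BD)=O(B\ln B)$, and $B\ln B$ is bounded both by $(\ln k)/B$ and by
$\sqrt{\ln k\ln\ln k}$. Hence
\begin{equation}\label{eq:params}
  m\ge\sqrt k\ge2^{16B},\qquad\ln m\ge(1-O(1/B))\ln k,\qquad
  \kappa\ge(1-1/B)\,k .
\end{equation}
We use $\kappa$ servers, forming $B$ layers of $D$ blocks each. Every layer has
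its own $\ell$ tokens and its own copy of the code $C$ from
Lemma~\ref{lem:code}. First, we decide which positions each label records.

\begin{lemma}\label{lem:graph}
There is a directed graph on the $\kappa$ tokens, with out-neighborhoods
$\Gamma(z)$ of size at most $d$, that has the following two properties.
\begin{description}
\item[Scattering:] For every $z$, the tokens reachable from $z$ in fewer than $B$
steps, including $z$ itself, form a scattered set.
\item[Hitting:] For every set $U$ of at least $\kappa/(16B^2)$ tokens, at most
$2\kappa/B$ tokens $z$ satisfy $\Gamma(z)\cap U=\emptyset$.
\end{description}
\end{lemma}

\begin{proof}
Let each token pick $d$ out-neighbors uniformly and independently. For sets $U,V$
with $|U|\ge\kappa/(16B^2)$ and $|V|\ge\kappa/B$, the probability that no arc
leads from $V$ to $U$ is at most $\exp(-d\kappa/(16B^3))=e^{-2\kappa}$. Hence
some such pair has no arc with probability at most $4^\kappa e^{-2\kappa}<1/2$.

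Call $z$ bad if it violates the scattering property. A breadth-first search from
$z$ to depth $B-1$ makes fewer than $d^B$ picks. Until some block is met twice,
each pick is fresh, and it falls into a block met earlier with probability at
most $d^B/(BD)$. So $z$ is bad with probability at most $d^{2B}/(BD)=1/(2B)$.
With probability at least $1/2$, at most $\kappa/B$ tokens are bad.

Fix an outcome in which every pair $U,V$ as above has an arc and at most
$\kappa/B$ tokens are bad. Deleting all arcs that leave bad tokens gives both
properties.
\end{proof}

Each of the $\kappa$ servers now moves in the space $[m]\times[m]^d$, whose
second component is the label. Number the layers modulo $B$. \emph{Generation}
$g\in\mathbb Z$ is stored in layer $g\bmod B$. The game is played in rounds
$t=1,2,\dots$, and round $t$ reveals an arrangement $\pi^t$ of generation $t$.
For $g\le0$, we fix $\pi^g$ arbitrarily.

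In round $t$, the layers hold generations $t,\dots,t+B-1$. We order the layers
accordingly, from the \emph{oldest} to the youngest. Let
$\sigma=(\sigma^t,\dots,\sigma^{t+B-1})$ be any arrangements of these layers. We
write $\sigma(z)$ for the position they give to a token $z$, and we put
$\sigma^g=\pi^g$ for $g<t$.

Let $z$ be a token in the layer of generation $g\in\{t,\dots,t+B-1\}$. Its label
$\lambda_\sigma(z)\in[m]^d$ lists, in a fixed order and with fixed padding, one
position for each $z'\in\Gamma(z)$ outside the layer of $z$. This position is
$\sigma^{g'}(z')$, where $g'$ is the one among $g-B+1,\dots,g-1$ that is stored
in the layer of $z'$. In the configuration $\conf_t(\sigma)$, for each token
$z=(Q,a)$, server $\sigma(z)$ of block $Q$ stands at $(a,\lambda_\sigma(z))$.
This configuration determines $\sigma$. For $C'\subseteq C$, let
\[
  S_t(C')=\{\conf_t(\sigma):\sigma^t\in C'\}.
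\]
Only the oldest layer is required to hold an element of the code.

\begin{lemma}\label{lem:closed}
If $C'$ is local, then $S_t(C')$ is closed.
\end{lemma}

\begin{proof}
Let $\Gamma_t(z)$ consist of the tokens of $\Gamma(z)$ that lie in layers older
than that of $z$. As the generations before $t$ are fixed, $\lambda_\sigma(z)$
depends only on the restriction of $\sigma$ to $\Gamma_t(z)$. Let $P(z)$ be the
set of tokens reachable from $z$ in one or more steps of $\Gamma_t$. Each step
leads to an older layer, so there are fewer than $B$ steps, and $P(z)\cup\{z\}$
is scattered.

Take $x\notin S_t(C')$. Suppose first that $x=\conf_t(\sigma)$ for some $\sigma$,
so that $\sigma^t\notin C'$. The labels in the oldest layer do not depend on
$\sigma$. Hence we can use the request from Lemma~\ref{lem:local} that separates
$\sigma^t$ from $C'$, with the label attached to each requested point.

Otherwise, choose $\sigma$ such that $x$ agrees with $\conf_t(\sigma)$ on as many
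consecutive layers as possible, starting from the oldest. In the next layer,
there is a token $z=(Q,a)$ such that $x$ has no server of $Q$ at
$(a,\lambda_\sigma(z))$. If there were none, the $m$ servers of each block of
this layer would occupy its $m$ prescribed points, and changing the arrangement
of this layer in $\sigma$ would extend the agreement. We request
\begin{itemize}
\item the point $(a,\lambda_\sigma(z))$ for all servers of $Q$, and
\item for each $z'=(Q',a')\in P(z)$, the point $(a',\lambda_\sigma(z'))$ for all
servers of $Q'$ except $\sigma(z')$.
\end{itemize}
These blocks are distinct, so the request is well defined. It is incompatible
with $x$, by the choice of $z$ and because $x$ agrees with $\conf_t(\sigma)$ on
the older layers.

Now consider any $\conf_t(\sigma')$. If $\sigma'$ agrees with $\sigma$ on $P(z)$,
then $\lambda_{\sigma'}(z)=\lambda_\sigma(z)$, and server $\sigma'(z)$ of $Q$
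serves the request. If not, take an oldest $z'\in P(z)$ with
$\sigma'(z')\ne\sigma(z')$. Then $\sigma'$ and $\sigma$ agree on
$\Gamma_t(z')\subseteq P(z)$, so $\lambda_{\sigma'}(z')=\lambda_\sigma(z')$, and
server $\sigma'(z')$ in the block of $z'$ serves the request.
\end{proof}

\begin{lemma}\label{lem:far}
If $\sigma$ and $\sigma'$ have distinct elements of $C$ in the oldest layer, then
\[
  \dist(\conf_t(\sigma),\conf_t(\sigma'))\ge(1-3/B)\,\kappa .
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of tokens of the oldest layer on which $\sigma$ and $\sigma'$
differ. Then $|U|\ge\ell/(16B)=\kappa/(16B^2)$. By the hitting property, at least
$(1-3/B)\kappa$ tokens $z=(Q,a)$ outside the oldest layer have an out-neighbor in
$U$. Each of them satisfies $\lambda_\sigma(z)\ne\lambda_{\sigma'}(z)$. Hence
$\conf_t(\sigma')$ has no server of $Q$ at $(a,\lambda_\sigma(z))$, and server
$\sigma(z)$ of $Q$ stands at different points in the two configurations.
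Distinct tokens give distinct servers.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $k$ be sufficiently large, and let $B$ be an integer with
$4\le B\le\sqrt{\ln k/\ln\ln k}$. If $n_i\ge k^{33B^3}$ for all $i$, then every
randomized algorithm has competitive ratio at least $(1-O(1/B))\,k\ln k$.
\end{theorem}

\begin{proof}
The construction needs $m^{d+1}\le k^{33B^3}$ points per space. In round $t$, the
adversary runs the revealing procedure on the oldest layer. For a token $z$, it
starts with $J=J_z$ and deletes uniformly random elements from $J$, one at a
time, until one is left. It presents $S_t(C'[z,J])$ before the first deletion and
after each deletion. These sets are closed by Lemma~\ref{lem:closed}. The
candidate left at the end of the round is $\pi^t$.

When $|J|=j\ge2$, the position of $z$ in the configuration of the player is
deleted with probability $1/j$. By Lemma~\ref{lem:far}, the player then pays at
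least $(1-3/B)\kappa$. Given $J_z$, the expected number of such events for $z$ is
$H(|J_z|)-1\ge\ln|J_z|-1$. By \eqref{eq:reveal}, the expected cost of a round is
at least
\[
  (1-3/B)\,\kappa\cdot\bigl(\ln|C|-\ell\ln H(m)-\ell\bigr)
  \ge\ell\cdot(1-O(1/B))\,k\ln k .
\]
Here we used Lemma~\ref{lem:code}, the estimates \eqref{eq:params}, and
$\ln H(m)=O(\ln\ln k)=O((\ln k)/B)$.

The offline solution spends round $t$ in $\conf_t(\pi^t,\dots,\pi^{t+B-1})$,
which belongs to all sets of this round. (The generations after the last round
are chosen arbitrarily.) In this solution, the layer of generation $g$ depends
only on $\pi^{g-B+1},\dots,\pi^g$, and not on $t$. So between rounds $t$ and
$t+1$ only one layer changes, namely the one in which generation $t+B$ replaces
generation $t$. After its first move, the offline solution thus pays at most
$\ell$ per round. The theorem follows from Lemma~\ref{lem:confine}.
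\end{proof}

We now take $B$ as large as the theorem allows, and recall that Hwang's algorithm
is $(k+1)\ln(2k)$-competitive on all uniform spaces~\cite[Theorem~1.1]{Hwang}.

\begin{corollary}\label{cor:sharp}
The worst-case randomized competitive ratio of the generalized $k$-server problem
in uniform metrics lies between
\[
  k\ln k-O\bigl(k\sqrt{\ln k\ln\ln k}\bigr)\qquad\text{and}\qquad(k+1)\ln(2k).
\]
Moreover, the ratio is $(1+o(1))\,k\ln k$ whenever $\min_in_i\ge k^{\omega(1)}$.
\end{corollary}

\section{Final Remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, up to a constant factor,
each server contributes to the competitive ratio separately, and that points
beyond the first $k$ in a space do not change the order of the ratio. We do not
know whether they change its leading constant. The labels in
Theorem~\ref{thm:sharp} need many points, and our results do not determine the
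constant for $n_i=k$ or for $n_i=2$. The second-order term in
Corollary~\ref{cor:sharp} also remains open.

We have not tried to make \GUESS{} efficient. As described, it stores a number of
weights that is exponential in $k$, and it would be interesting to attain the
same ratio in polynomial time per request.

\end{document}
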